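\documentclass[10pt]{amsart}

\usepackage{stmaryrd}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scP}{\mathscr{P}}

\newcommand{\num}[1]{\lvert#1\rvert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\xl}{\xleftarrow}
\newcommand{\suarrow}{\shortuparrow}
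\newcommand{\sdarrow}{\shortdownarrow}

\title[A short proof of Schlichtkrull's cofinality theorem]{A short proof of Schlichtkrull's cofinality theorem for $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of Schlichtkrull's theorem on homotopy initial and homotopy final inclusions in the extended complete graph operad. It consists of one induction, in which Quillen's Theorem~A is applied to the map taking a graph to its set of sources.
\end{abstract}

\subjclass[2020]{18M75, 55P48}
\maketitle

\section{Introduction}
In May's theory of iterated loop spaces \cite{May72}, the multiplicative structure of an $n$-fold loop space is encoded by an action of the Boardman-Vogt operad $\scC_n$ of little $n$-cubes \cite{Boardman-Vogt}. A topological operad that can be joined to $\scC_n$ by a zigzag of equivalences is called an $E_n$-operad. If one keeps only the permutations and degeneracy operators of an operad, what remains is a preoperad in the sense of Berger \cite{Berger97}, and $E_n$-preoperads are defined in the same way.

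Several important examples are geometric realizations of operads in partially ordered sets (posets). These include the operad $\scM_n$ for $n$-fold monoidal categories of Balteanu-Fiedorowicz-Schw\"anzl-Vogt \cite{BFSV}, the complete graph operad $\scK_n$ of Berger \cite{Berger97}, and its extension $\scK_n^e$ due to Brun-Fiedorowicz-Vogt \cite{BFV07}. All three contain the Milgram preoperad $\scM_n^{\sdarrow}$ and the Getzler-Jones preoperad $\scM_n^{\suarrow}$, so that for $n\geq 1$ and a finite set $S$ we have
\begin{equation}\label{eq:inclusions}
\scM_n^{\sdarrow}(S),\ \scM_n^{\suarrow}(S)\ \subseteq\ \scM_n(S)\ \subseteq\ \scK_n(S)\ \subseteq\ \scK_n^e(S).
\end{equation}
Our purpose is to give a short proof of the main theorem of Schlichtkrull's paper \cite{Sch}, which compares all the posets in this range.

\begin{theorem}[{\cite[Theorem~1.1]{Sch}}]\label{thm:main}
Let $\cA\subseteq\cB$ be full subcategories of $\scK_n^e(S)$. The inclusion $j\colon\cA\to\cB$ is homotopy initial whenever $\scM_n^{\sdarrow}(S)\subseteq\cA$, and it is homotopy final whenever $\scM_n^{\suarrow}(S)\subseteq\cA$.
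\end{theorem}

In either case $j$ becomes an equivalence upon geometric realization. As $\num{\scK_n^e}$ is known from \cite{BFV07} to be an $E_n$-operad, this has the following consequence.

\begin{theorem}[{\cite[Theorem~1.2]{Sch}}]\label{thm:En}
Every categorical sub(pre)operad of $\scK_n^e$ containing $\scM_n^{\sdarrow}$ or $\scM_n^{\suarrow}$ realizes to an $E_n$-(pre)operad.
\end{theorem}

This applies in particular to $\scM_n$, for which the earlier argument in \cite{BFSV} relies on a cofibrancy statement shown in \cite{Sch} to be false.

The substance of Theorem~\ref{thm:main} is that the elements of $\scM_n^{\sdarrow}(S)$ below a given $\omega$ in $\scK_n^e(S)$ form a contractible poset. The only earlier proof known to us is that of \cite[Sections~3 and~4]{Sch}. There an element is sent to the ordered partition of $S$ determined by its edges of label $1$, and Thomason's homotopy colimit theorem reduces the problem to the case $n=2$. That case takes most of the work: the nerve lemma replaces the poset of partitions by a simplicial complex, which is then collapsed by an algorithm involving a second partial order and a class of good subcomplexes. For the particular inclusion $\scK_n(S)\to\scK_n^e(S)$, Beuckelmann and Moerdijk \cite[proof of Theorem~4.5]{BM} had shown the overcategories to be contractible by reversing edges in a minimal cycle. A related result for two labels, in the setting of contractads, is due to Khoroshkin and Lyskov \cite[Proposition~6.10]{KL}.

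We keep from \cite{Sch} the idea of splitting a graph along its edges of lowest label, but we record only the \emph{first block} of the partition. This block can be any non-empty set of sources of $\omega$, so the possible first blocks form a poset with a greatest element. The Quillen fibers over this poset retract onto products of two smaller instances of the problem, and the result follows by induction. Thus the case $n=2$ needs no separate treatment, and Thomason's theorem, the nerve lemma, and the collapsing algorithm all drop out. Recursion over non-empty sets of sources is an old device in enumeration, familiar from Robinson's count of acyclic digraphs \cite{Robinson}, and our induction may be viewed as a homotopical version of it.

\subsection{Organization of the paper}
Section~\ref{sec:graphs} contains the definitions of the posets in \eqref{eq:inclusions}. In Section~\ref{sec:initial-final} we formulate the contractibility statement, Theorem~\ref{thm:contractible}, and deduce Theorem~\ref{thm:main} from it. The induction is carried out in Section~\ref{sec:proof}, and Theorem~\ref{thm:En} is derived in Section~\ref{sec:cubes}. No result from \cite{Sch} is assumed.

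\subsection{Notation and conventions}
A poset is regarded as a category with a morphism $x\to y$ when $x\leq y$. Subsets carry the induced order, so they are the same as full subcategories. We call a poset $\cX$ contractible if the geometric realization $\num{\cX}$ of its nerve is contractible (hence non-empty). All our posets are finite, and there are homeomorphisms $\num{\cX^{\op}}\cong\num{\cX}$ and $\num{\cX\times\cY}\cong\num{\cX}\times\num{\cY}$. Beyond this, the proof of Theorem~\ref{thm:main} uses two standard facts about order preserving maps $f,g\colon\cX\to\cY$, see \cite[1.3 and Proposition~1.6]{Quillen}.
\begin{itemize}
\item
\emph{The homotopy property.} If $f(x)\leq g(x)$ for all $x$, then $\num f$ and $\num g$ are homotopic. In particular, a poset with a greatest element is contractible.
\item
\emph{Quillen's Theorem A.} If $\{x\in\cX: f(x)\leq y\}$ is contractible for every $y\in\cY$, then $\num f$ is a homotopy equivalence. The same holds with $\geq$ in place of $\leq$.
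\end{itemize}
The cardinality of a finite set $S$ is denoted $\#S$.

\section{Operads of labeled and oriented graphs}\label{sec:graphs}
We fix $n\geq 1$ and use the notation of \cite[Section~2]{Sch}. By a \emph{graph} on a finite set $S$ we mean the complete graph with vertex set $S$, together with an orientation and a label in $\{1,\dots,n\}$ on every edge. An edge with label $i$ pointing from $x$ to $y$ is written $x\xr{i}y$. The graphs on $S$ form a poset $\scG_n(S)$, in which $\mu\leq\nu$ means that on every edge either
\begin{itemize}
\item $\mu$ and $\nu$ have the same label and the same orientation, or
\item the label in $\mu$ is strictly smaller than the label in $\nu$.
\end{itemize}
If $\#S\leq 1$, there is exactly one graph on $S$, and it satisfies any condition on labels vacuously.

A graph $\mu$ on $S$ restricts to a graph $\mu_T$ on each subset $T$. Given graphs $\alpha$ and $\beta$ on disjoint sets $T$ and $U$, and $1\leq i\leq n$, let $\alpha\Box_i\beta$ be the graph on $T\cup U$ that restricts to $\alpha$ and $\beta$ and has $x\xr{i}y$ for all $x\in T$ and $y\in U$. We allow one of the sets to be empty, in which case the product is the other factor. Since the order is defined edge by edge, restrictions and products are order preserving.

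\subsection{The operads $\scK_n$ and $\scK_n^e$}
A graph on $S$ belongs to $\scK_n(S)$ if it has no oriented cycle, and to $\scK_n^e(S)$ if it has no oriented cycle whose edges all have the same label. Both conditions are inherited by restrictions. As $S$ varies, these posets form operads: the symmetric groups permute the vertices, and the operad product substitutes graphs for the vertices of a graph. The degeneracy operators are the restrictions. The operad structure plays no role until Section~\ref{sec:cubes}.

\subsection{The operad $\scM_n$ and the preoperads $\scM_n^{\sdarrow}$ and $\scM_n^{\suarrow}$}
For $\#S\leq 1$, each of $\scM_n(S)$, $\scM_n^{\sdarrow}(S)$, and $\scM_n^{\suarrow}(S)$ consists of the unique graph on $S$. For $\#S\geq 2$ they are defined recursively as the sets of products $\alpha\Box_i\beta$, where $1\leq i\leq n$ and $\alpha$, $\beta$ are graphs on complementary non-empty subsets of $S$, subject to the following conditions:
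\begin{itemize}
\item for $\scM_n(S)$, both factors belong to $\scM_n$;
\item for $\scM_n^{\sdarrow}(S)$, both factors belong to $\scM_n^{\sdarrow}$ and have all labels $\geq i$;
\item for $\scM_n^{\suarrow}(S)$, both factors belong to $\scM_n^{\suarrow}$ and have all labels $\leq i$.
\end{itemize}
An oriented cycle in a product must lie in one of the factors, so we have the inclusions \eqref{eq:inclusions}.

\begin{lemma}\label{lem:restriction}
If $\mu\in\scM_n^{\sdarrow}(S)$ and $T\subseteq S$, then $\mu_T\in\scM_n^{\sdarrow}(T)$.
\end{lemma}
\begin{proof}
We use induction on $\#S$, the case $\#S\leq 1$ being trivial. Write $\mu=\alpha\Box_i\beta$ as in the definition, with factors on $S_1$ and $S_2$. Then $\mu_T=\alpha_{T\cap S_1}\Box_i\beta_{T\cap S_2}$. The new factors belong to $\scM_n^{\sdarrow}$ by induction and still have all labels $\geq i$. If one of them is empty, then $\mu_T$ equals the other, and otherwise the definition applies.
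\end{proof}

\subsection{Duality}\label{subsec:duality}
Let $D\mu$ be obtained from $\mu$ by changing each label $i$ to $n+1-i$, leaving the orientations alone. This defines an order reversing involution of $\scK_n^e(S)$. Since $D(\alpha\Box_i\beta)=D\alpha\,\Box_{n+1-i}\,D\beta$, it interchanges $\scM_n^{\sdarrow}(S)$ and $\scM_n^{\suarrow}(S)$.

\section{Homotopy initial and final subposets}\label{sec:initial-final}
An inclusion of posets $j\colon\cA\to\cB$ is \emph{homotopy initial} if the overcategory
\[
\cA_{\leq\omega}=\{\mu\in\cA:\mu\leq\omega\}
\]
is contractible for every $\omega\in\cB$, and \emph{homotopy final} if the same is true of the undercategories $\cA_{\geq\omega}$. For the sake of the induction, we study the overcategories of $\scM_n^{\sdarrow}(S)$ with a lower bound imposed on the labels. Given $\omega\in\scK_n^e(S)$, let
\[
P_i(\omega)=\{\mu\in\scM_n^{\sdarrow}(S):\text{$\mu\leq\omega$ and $\mu$ has all labels $\geq i$}\}.
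\]

\begin{theorem}\label{thm:contractible}
Let $1\leq i\leq n+1$. If $\omega\in\scK_n^e(S)$ has all labels $\geq i$, then $P_i(\omega)$ is contractible.
\end{theorem}

For $i=1$ the conditions on labels are automatic, so the theorem says that $P_1(\omega)=\scM_n^{\sdarrow}(S)_{\leq\omega}$ is contractible for every $\omega\in\scK_n^e(S)$. The step from here to Theorem~\ref{thm:main} is formal and is the same as in \cite[Section~3]{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\scM_n^{\sdarrow}(S)\subseteq\cA$, let $\omega\in\cB$, and consider the inclusion $P_1(\omega)\to\cA_{\leq\omega}$. For each $\nu\in\cA_{\leq\omega}$ the poset $\{\mu\in P_1(\omega):\mu\leq\nu\}$ equals $P_1(\nu)$, which is contractible by Theorem~\ref{thm:contractible}. Quillen's Theorem~A therefore gives $\num{\cA_{\leq\omega}}\simeq\num{P_1(\omega)}\simeq *$, and $j$ is homotopy initial.

If instead $\scM_n^{\suarrow}(S)\subseteq\cA$, then $\scM_n^{\sdarrow}(S)\subseteq D\cA$ by Section~\ref{subsec:duality}. Hence the poset $(\cA_{\geq\omega})^{\op}\cong(D\cA)_{\leq D\omega}$ is contractible by the first case, and $j$ is homotopy final.
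\end{proof}

One more application of Quillen's Theorem~A yields the following.

\begin{corollary}\label{cor:equivalence}
In both cases of Theorem~\ref{thm:main}, the map $\num j\colon\num{\cA}\to\num{\cB}$ is a homotopy equivalence.\qed
\end{corollary}

\section{The proof of Theorem~\ref{thm:contractible}}\label{sec:proof}
Call a vertex $x$ an \emph{$i$-source} of a graph $\mu$ if $\mu$ has no edge of the form $y\xr{i}x$, and write $s_i(\mu)$ for the set of $i$-sources.

\begin{lemma}\label{lem:sources}
Let $S$ be non-empty, let $1\leq i\leq n$, and suppose that $\mu,\nu\in\scK_n^e(S)$ have all labels $\geq i$.
\begin{enumerate}
\item[(a)] The set $s_i(\mu)$ is non-empty.
\item[(b)] If $\mu\leq\nu$, then $s_i(\mu)\subseteq s_i(\nu)$.
\item[(c)] If $T\subseteq s_i(\mu)$, then $\mu_T$ has all labels $\geq i+1$, and $\mu_T\Box_i\mu_{S-T}\leq\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise we could follow edges of label $i$ backwards indefinitely, and this would produce an oriented cycle with constant label.

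(b) Since $\mu$ has no label smaller than $i$, every edge $y\xr{i}x$ of $\nu$ occurs in $\mu$ with the same label and orientation.

(c) No edge of label $i$ ends in $T$. Thus the edges within $T$ have labels $>i$, and the edge of $\mu$ between $x\in T$ and $y\in S-T$ either is $x\xr{i}y$ or has label $>i$. On the edges within $T$ and within $S-T$, the two graphs being compared agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
We use induction on the non-negative integer $\#S+(n+1-i)$. If $\#S\leq 1$, then $P_i(\omega)$ is a single point. Otherwise $\omega$ has an edge, so $i\leq n$. Let $Q$ be the poset of non-empty subsets of $s_i(\omega)$, ordered by inclusion. By Lemma~\ref{lem:sources}(a) it has the greatest element $s_i(\omega)$ and is therefore contractible. By Lemma~\ref{lem:sources}(a) and (b), taking sources is an order preserving map
\[
s_i\colon P_i(\omega)\to Q.
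\]
In view of Quillen's Theorem~A, it suffices to show that
\[
F_T=\{\mu\in P_i(\omega): s_i(\mu)\supseteq T\}
\]
is contractible for each $T\in Q$. Put $U=S-T$ and consider the order preserving maps
\begin{align*}
R&\colon F_T\to P_{i+1}(\omega_T)\times P_i(\omega_U), & R(\mu)&=(\mu_T,\mu_U),\\
L&\colon P_{i+1}(\omega_T)\times P_i(\omega_U)\to F_T, & L(\alpha,\beta)&=\alpha\Box_i\beta.
\end{align*}
The map $R$ is well-defined by Lemmas~\ref{lem:restriction} and~\ref{lem:sources}(c). As for $L$, the graph $\alpha\Box_i\beta$ belongs to $\scM_n^{\sdarrow}(S)$ by definition (if $U$ is empty it is just $\alpha$), all its labels are $\geq i$, and none of its edges of label $i$ ends in $T$. Moreover, Lemma~\ref{lem:sources}(c) applied to $\omega$ gives
\[
\alpha\Box_i\beta\leq\omega_T\Box_i\omega_U\leq\omega,
\]
so $L$ does take values in $F_T$.

We have $RL=\id$, and $LR(\mu)\leq\mu$ by Lemma~\ref{lem:sources}(c). The homotopy property then shows that
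\[
\num{F_T}\simeq\num{P_{i+1}(\omega_T)}\times\num{P_i(\omega_U)}.
\]
The induction hypothesis applies to the first factor, because $\#T\leq\#S$ and $\omega_T$ has all labels $\geq i+1$ by Lemma~\ref{lem:sources}(c). It applies to the second factor because $\#U<\#S$. Hence $F_T$ is contractible.
\end{proof}

\begin{example}
Take $n=2$ and let $\omega$ be the graph on $\{x,y,z\}$ with edges $x\xr{1}y$, $y\xr{2}z$, and $z\xr{2}x$. It belongs to $\scK_2^e$ but not to $\scK_2$. The poset $P_1(\omega)$ is the zigzag
\[
x\Box_1y\Box_1z\ <\ x\Box_1(y\Box_2z)\ >\ x\Box_1z\Box_1y\ <\ (z\Box_2x)\Box_1y\ >\ z\Box_1x\Box_1y.
\]
Here $s_1(\omega)=\{x,z\}$, and the values of $s_1$ along the zigzag are $\{x\}$, $\{x\}$, $\{x\}$, $\{x,z\}$, $\{z\}$. The fiber $F_{\{x\}}$ consists of the first four graphs. The retraction $LR$ moves the fourth to the third and fixes the first three, which form a copy of $P_1(y\Box_2z)$.
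\end{example}

\section{The comparison with little $n$-cubes}\label{sec:cubes}
Operads are understood to have a single point in degree zero, as in \cite{May72}. Each operad then has an underlying preoperad, that is, a contravariant functor on non-empty finite sets and injections. A map of topological (pre)operads is an equivalence if it is a weak homotopy equivalence in each degree. A categorical sub(pre)operad $\scP$ of $\scK_n^e$ is a collection of full subcategories $\scP(S)\subseteq\scK_n^e(S)$ closed under the (pre)operad structure.

The link to little cubes is the following theorem of Brun-Fiedorowicz-Vogt, which builds on the work of Berger \cite{Berger97}. It serves the same purpose in \cite{Sch}, and it has not been used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[proof of Lemma~4.13]{BFV07}}]\label{thm:BFV}
There is a topological operad $\scD$ with equivalences of operads $\num{\scK_n^e}\xl{\simeq}\scD\xr{\simeq}\scC_n$.
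\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:En}]
If $\scP$ contains $\scM_n^{\sdarrow}$ or $\scM_n^{\suarrow}$, then Corollary~\ref{cor:equivalence} applies to $\scP(S)\subseteq\scK_n^e(S)$ for every $S$. Together with Theorem~\ref{thm:BFV}, this gives equivalences of (pre)operads
\[
\num{\scP}\xr{\simeq}\num{\scK_n^e}\xl{\simeq}\scD\xr{\simeq}\scC_n.\qedhere
\]
\end{proof}

\end{document}
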